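\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb,bbm,enumerate}
\usepackage{hyperref}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\UU}{\textup{U}}
\newcommand{\LL}{\textup{L}}

\begin{document}

\title[Sharp log-convexity of Gowers norms]{The sharp log-convexity inequality\\ for the first three Gowers norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26D15; Secondary 11B30, 43A70, 94A17}
\keywords{Gowers norm, sharp constant, extremiser, autocorrelation}

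\begin{abstract}
Kova\v{c} and Rogers proved that the constant in the log-convexity inequality for Gowers norms is at most $1-\varepsilon_d$, for some unspecified $\varepsilon_d>0$, on locally compact abelian groups without compact open subgroups. For $d=2$, which is the case in the question of Bennett and Tao, we show that the best constant is $(16/27)^{1/16}$ and we find all extremisers. On the real line they are the multiples of indicator functions of intervals. For general $d$ we give an explicit $\varepsilon_d$ of the optimal order $2^{-d}$, and we show that the best constant decays exponentially in the dimension of the Euclidean factor of the group. We also obtain an asymptotically sharp lower bound for the number of parallelepipeds in a finite subset of a torsion-free group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Gowers norms and their log-convexity}

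The uniformity norms of Gowers \cite{Gowers} are weighted counts of parallelepipeds. Let $G$ be a second-countable locally compact abelian (LCA) group with a Haar measure $\mu$. For a measurable $f\colon G\to[0,\infty)$ and an integer $d\geq1$, put $\Delta_hf(x):=f(x)f(x+h)$ and
\[ \|f\|_{\UU^d(G)}^{2^d} := \int_{G^{d+1}} \Delta_{h_1}\cdots\Delta_{h_d}f(x) \dd\mu(x)\dd\mu(h_1)\cdots\dd\mu(h_d). \]
By the structure theorem \cite[Thm.\,24.30]{HewittRoss} we can always write
\[ G=\R^n\times G_0, \]
where $G_0$ has a compact open subgroup and $n\geq0$ is determined by $G$. The letters $n$ and $G_0$ keep this meaning throughout. The group $G$ has no compact open subgroup exactly when $n\geq1$.

Bennett and Tao \cite[Cor.\,2.4]{BennettTao} proved that, for $d\geq2$ and $\theta(d):=d/(3d-2)$,
\begin{equation}\label{eq:logcv}
\|f\|_{\UU^d(G)} \leq C\, \|f\|_{\UU^{d-1}(G)}^{\theta(d)} \|f\|_{\UU^{d+1}(G)}^{1-\theta(d)}
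\end{equation}
holds with $C=1$. Discrete versions are due to Shkredov \cite[Prop.\,35]{Shkredov14} and Manners \cite[Prop.\,2.1]{Manners}. Compact open subgroups show that $C=1$ is optimal when $n=0$, and Bennett and Tao conjectured that it is not optimal for $G=\R$ and $d=2$. Kova\v{c} and Rogers \cite[Thm.\,1.1]{KR} confirmed this: for every $d\geq2$ one can take $C=1-\varepsilon_d<1$ on all groups with $n\geq1$. Their argument is based on stability theorems and is not made quantitative. They computed the ratios attained by Gaussians and by intervals, found that intervals do better, and left the best constant open. By contrast, Gaussians are extremal for the sharp Lebesgue estimates of Eisner and Tao \cite{EisnerTao}.

Our main result gives the best constant for $d=2$.

\begin{theorem}\label{thm:sharp}
If $G$ has no compact open subgroup, then every measurable $f\colon G\to[0,\infty)$ satisfies
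\begin{equation}\label{eq:sharp}
\|f\|_{\UU^2(G)} \leq \Bigl(\frac{16}{27}\Bigr)^{1/16} \|f\|_{\UU^1(G)}^{1/2}\|f\|_{\UU^3(G)}^{1/2}.
\end{equation}
When the right-hand side is positive and finite, equality holds if and only if $n=1$ and $f=c\1_{I\times(y+K)}$ almost everywhere, where $c>0$, $I\subset\R$ is a bounded interval of positive length, $y\in G_0$ and $K$ is a compact open subgroup of $G_0$.
\end{theorem}

Thus $(16/27)^{1/16}=0.9678\ldots$ is the best constant on $\R$, and it is also the optimal value of $1-\varepsilon_2$ in the theorem of Kova\v{c} and Rogers.

For general $d$, write the best constant in \eqref{eq:logcv} on the group $G$ as
\[ \exp\bigl(-2^{-d}\theta(d)\,\kappa_d(G)\bigr). \]
The number $\kappa_d(G)$ turns out to be comparable to $n$, uniformly in $d$ and $G$.

\begin{theorem}\label{thm:alld}
\begin{enumerate}[(a)]
\item For every $G=\R^n\times G_0$,
\[ \frac{n}{6}\log\frac43 \leq \kappa_2(G)\leq\kappa_3(G)\leq\kappa_4(G)\leq\cdots\leq n. \]
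\item If $G$ has no compact open subgroup, then \eqref{eq:logcv} holds for every $d\geq2$ with
\[ C=\Bigl(\frac{16}{27}\Bigr)^{\theta(d)/2^{d+1}}. \]
\item If $d\geq3$, then indicator functions of intervals do not attain the best constant in \eqref{eq:logcv} on $\R$.
\end{enumerate}
\end{theorem}

The infimum of $\kappa_d(G)$ over groups with $n\geq1$ is therefore nondecreasing in $d$ and lies between $\frac12\log\frac{27}{16}$ and $1$. Hence, if $\varepsilon_d$ denotes the largest admissible number in \cite[Thm.\,1.1]{KR}, then $2^d\varepsilon_d$ converges and
\[ 0.087<\frac16\log\frac{27}{16} \leq \lim_{d\to\infty}2^d\varepsilon_d \leq \frac13. \]
We have not determined this limit, nor the exact best constant on $\R^n$ when $d\geq3$ or $n\geq2$.

\subsection{Moments of autocorrelations}

As in \cite{BennettTao,KR}, we use the multiple autocorrelations
\[ R_df(h_1,\ldots,h_d) := \int_G \Delta_{h_1}\cdots\Delta_{h_d}f(x)\dd\mu(x). \]
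Kova\v{c} and Rogers \cite[Sec.\,7]{KR} described obstructions to proving their theorem by showing that $R_1f$ stays away from indicator functions in $\LL^1$ or in $\LL^2$. These obstructions disappear once the third moment is used.

\begin{theorem}\label{thm:moments}
If $n\geq1$, then every measurable $f\colon G\to[0,\infty)$ satisfies
\[ \|R_1f\|_{\LL^2(G)}^4 \leq \min\Bigl\{\frac89,\Bigl(\frac34\Bigr)^{n/6}\Bigr\}\, \|R_1f\|_{\LL^1(G)}\|R_1f\|_{\LL^3(G)}^3. \]
The constant $8/9$ is attained by intervals in $\R$.
\end{theorem}

No constant smaller than $1$ is possible on $\R$ if $R_1f$ is replaced by $f\ast f$. This follows from the recent theorem of Crmari\'c, Kova\v{c} and Rup\v{c}i\'c \cite{CKR} that $\|f\ast f\|_{2}^2/(\|f\ast f\|_1\|f\ast f\|_\infty)$ can be arbitrarily close to $1$. The exponential bound in Theorem~\ref{thm:moments} comes from combining a triangle count, taken from Shkredov's eigenvalue method \cite{Shkredov13}, with the sharp Young inequality.

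\subsection{Parallelepipeds in finite sets}

For a finite subset $\Gamma$ of an abelian group, let $\mathcal{P}_d(\Gamma)$ be the number of tuples $(x,h_1,\ldots,h_d)$ such that $x+\omega_1h_1+\cdots+\omega_dh_d\in\Gamma$ for all $\omega\in\{0,1\}^d$. The inequality of Shkredov and Manners says that $\mathcal{P}_2(\Gamma)=\delta|\Gamma|^3$ implies $\mathcal{P}_3(\Gamma)\geq\delta^4|\Gamma|^4$. It can be improved in the absence of torsion.

\begin{theorem}\label{thm:sets}
If $\Gamma$ is a set of $N\geq1$ elements of a torsion-free abelian group and $\mathcal{P}_2(\Gamma)=\delta N^3$, then
\[ \mathcal{P}_3(\Gamma) \geq \frac{27}{16}\Bigl(1-\frac{48}{\sqrt N}\Bigr)\delta^4N^4. \]
\end{theorem}

Long arithmetic progressions have $\mathcal{P}_2\sim\frac23N^3$ and $\mathcal{P}_3\sim\frac13N^4$, so $27/16$ cannot be increased.

\subsection{Outline of the article}

In Section~\ref{sec:lower} we bound the $\UU^3$ norm from below in terms of the distribution of $R_1f$. This estimate holds on every group and is an equality for intervals. In Section~\ref{sec:order} we order the group by one real coordinate and count parallelograms. This yields an exact identity which controls the error terms of Section~\ref{sec:lower} and proves Theorem~\ref{thm:sharp}. Section~\ref{sec:higher} contains the proofs of Theorems~\ref{thm:alld} and~\ref{thm:moments}, and Section~\ref{sec:sets} that of Theorem~\ref{thm:sets}.

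\subsection{Notation}

We abbreviate $\dd\mu(x)$ to $\dd x$ and write $P_d=P_d(f):=\|f\|_{\UU^d(G)}^{2^d}$. Then $\kappa_d(G)$ is the largest $\kappa$ such that
\begin{equation}\label{eq:kappa}
e^{d\kappa}P_d^{3d-2} \leq P_{d-1}^{2d}P_{d+1}^{d-1}
\end{equation}
for all $f\geq0$, and \eqref{eq:sharp} reads $27P_2^4\leq16P_1^4P_3$. These inequalities, and the one in Theorem~\ref{thm:moments}, are unchanged when $f$ or $\mu$ is multiplied by a positive constant. We write $t_\pm:=\max\{\pm t,0\}$. The letter $\Theta$ denotes a random variable that is uniform on $(0,1)$ and independent of all those introduced before it.

\section{A lower bound for the third Gowers norm}\label{sec:lower}

Tonelli's theorem gives the marginal identity
\begin{equation}\label{eq:marg}
\int_G R_{d+1}f(h_1,\ldots,h_{d+1})\dd h_{d+1} = R_df(h_1,\ldots,h_d)^2,
\end{equation}
so $\int R_df=P_d$ and $\int(R_df)^2=P_{d+1}$. The function $R_df$ is symmetric, and it is even in each variable. Since $R_d\1_{[0,1]}=(1-|h_1|-\cdots-|h_d|)_+$ on $\R$, we have
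\begin{equation}\label{eq:interval}
P_d(\1_{[0,1]})=\frac{2^d}{(d+1)!}.
\end{equation}
Put
\[ r:=R_1f,\qquad R:=R_2f,\qquad M:=\int_G r^3. \]
The next lemma is the case $d=p=2$, $(p_1,p_2)=(3,1)$ of \cite[Thm.\,1.4(a)]{KR}, with the finiteness assumptions removed by monotone convergence.

\begin{lemma}[from \cite{KR}]\label{lem:KR}
Every measurable $f\colon G\to[0,\infty)$ satisfies $M^2\leq P_1^2P_3$.
\end{lemma}

For the rest of this section $G$ is arbitrary and $f$ is a nonnegative Borel function with $0<P_1,P_3<\infty$. Then $M$ and $P_2\leq(P_1M)^{1/2}$ are positive and finite. By rescaling $f$ and $\mu$ we arrange that
\begin{equation}\label{eq:norm}
\int_Gf=1,\qquad P_2=\frac23,
\end{equation}
as for $\1_{[0,1]}$. With this normalisation \eqref{eq:sharp} becomes $P_3\geq1/3$.

Let $X',X''$ be independent with density $f$. Their difference has density $r$, so the positive random variable $\rho:=r(X'-X'')$ satisfies $\E\rho=2/3$ and $\E\rho^2=M$. For $t>0$ put
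\[ L(t):=\tfrac12\,\mu(\{r>t\})=\tfrac12\,\E\bigl[\rho^{-1}\1_{\{\rho>t\}}\bigr]. \]
The second expression shows that $2L$ is the density of $\rho\Theta$. In particular,
\begin{equation}\label{eq:Lmom}
\int_0^\infty 2tL(t)\dd t=\frac13,\qquad \int_0^\infty 2t^2L(t)\dd t=\frac M3.
\end{equation}

We regard $(0,1)$ as a probability space with the measure $2s\dd s$. Its $\LL^2$ inner product and norm are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $s$ also denotes the identity function on it. On this space, let $\varphi$ be the nondecreasing function with the law of $\rho$, and let $\beta$ be the nonincreasing function with the law of $\rho\Theta$. For $f=\1_{[0,1]}$ one finds $\varphi=s$, $\beta=L=1-s$ and $M=1/2$. We measure the deviation from this example by the functions
\[ z:=\varphi-s,\qquad b:=\beta-(1-s),\qquad \ell:=L-(1-s) \]
on $(0,1)$, and by the numbers
\[ D:=M-\frac12,\qquad Q:=\int_1^\infty 2t(t-1)L(t)\dd t. \]
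We have $\langle1,s\rangle=2/3$, $\|s\|^2=1/2$ and $\|1-s\|^2=1/6$. The first two moments of $\rho$ therefore give
\begin{equation}\label{eq:zid}
\langle1,z\rangle=0,\qquad 2\langle s,z\rangle=D-\|z\|^2.
\end{equation}
By \eqref{eq:Lmom} we have $\|\beta\|^2=M/3$ and $\langle1-s,L\rangle=1/3-M/3+Q$, that is,
\begin{equation}\label{eq:bid}
2\langle1-s,b\rangle=\frac D3-\|b\|^2,\qquad \langle1-s,\ell\rangle=Q-\frac D3.
\end{equation}

The first estimate uses nothing about $R$ except its marginals.

\begin{lemma}\label{lem:dual}
We have $P_3\geq2M-4\langle\beta,L\rangle$.
\end{lemma}

\begin{proof}
Extend $\beta$ by zero to $[1,\infty)$. Fix $k\in G$ with $t:=r(k)\in(0,\infty)$ and put $\psi:=(r-\beta(t))_+$. Then
\[ 2R(h,k)r(h) \leq 2R(h,k)\bigl(\psi(h)+\beta(t)\bigr) \leq R(h,k)^2+\psi(h)^2+2\beta(t)R(h,k). \]
By \eqref{eq:marg} we have $\int_G R(h,k)\dd h=t^2$. The layer-cake formula and the monotonicity of $\beta$ give
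\begin{align*}
\int_G\psi^2 &= \int_{\beta(t)}^\infty 2\bigl(u-\beta(t)\bigr)\,2L(u)\dd u = 2\,\E\bigl(\rho\Theta-\beta(t)\bigr)_+ \\
&= 2\int_0^t\bigl(\beta(s)-\beta(t)\bigr)2s\dd s = 4\int_0^ts\beta(s)\dd s-2\beta(t)t^2.
\end{align*}
Consequently,
\[ 2\int_GR(h,k)r(h)\dd h \leq \int_GR(h,k)^2\dd h+4\int_0^{r(k)}s\beta(s)\dd s. \]
This also holds when $r(k)=0$, since then $R(\cdot,k)=0$ almost everywhere. Integrating in $k$ and using \eqref{eq:marg} again, we obtain
\[ 2M\leq P_3+4\int_0^1s\beta(s)\,\mu(\{r>s\})\dd s = P_3+4\langle\beta,L\rangle. \qedhere \]
\end{proof}

Next we control $\ell$ and $Q$ by $z$.

\begin{lemma}\label{lem:ell}
We have $\|\ell\|^2+4Q\leq2\|z\|^2-\frac56\|z_-\|^2$.
\end{lemma}

\begin{proof}
Introduce the averages
\[ w(s):=\frac1{s^2}\int_0^sz(t)\,2t\dd t,\qquad \overline\varphi(s):=\frac1{s^2}\int_0^s\varphi(t)\,2t\dd t=\frac23s+w(s). \]
Since $\varphi$ is positive and nondecreasing, $w$ is bounded and $q:=\overline\varphi/\varphi$ takes values in $[0,1]$. If $\rho'$ is an independent copy of $\rho$, then
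\[ 2\|L\|^2 \leq \int_0^\infty4tL(t)^2\dd t = \frac12\,\E\frac{\min\{\rho,\rho'\}^2}{\rho\rho'} = \iint\limits_{0<t<s<1}\frac{\varphi(t)}{\varphi(s)}\,4st\dd t\dd s = \langle s^2,q\rangle. \]
Substituting $s^2=(s-z)\varphi+z^2$, we get
\begin{equation}\label{eq:L1}
2\|L\|^2 \leq \bigl\langle s-z,\tfrac23s+w\bigr\rangle+\langle q,z^2\rangle.
\end{equation}
Fubini's theorem and \eqref{eq:zid} give $\langle s,w\rangle=2\langle1-s,z\rangle=-2\langle s,z\rangle$. Moreover $w(1)=0$ and $(s^2w^2)'=4swz-2sw^2$, so $\langle z,w\rangle=\frac12\|w\|^2$. Hence
\begin{equation}\label{eq:L2}
\bigl\langle s-z,\tfrac23s+w\bigr\rangle = \tfrac13-\tfrac83\langle s,z\rangle-\tfrac12\|w\|^2 = \tfrac13-\tfrac43D+\tfrac43\|z\|^2-\tfrac12\|w\|^2.
\end{equation}

We claim that, pointwise,
\begin{equation}\label{eq:L3}
qz^2\leq\tfrac23z^2+\tfrac13z_-^2+\tfrac13w^2.
\end{equation}
Where $z<0$ this follows from $q\leq1$. Where $z\geq0$, the arithmetic--geometric mean inequality and $w_+\leq\overline\varphi\leq\varphi$ give
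\[ \Bigl(q-\frac23\Bigr)z^2=\frac{wz^2-\frac23z^3}{\varphi}\leq\frac{w_+^3}{3\varphi}\leq\frac{w^2}{3}. \]
Combining \eqref{eq:L1}--\eqref{eq:L3}, we find
\[ \|L\|^2\leq\tfrac16-\tfrac23D+\|z\|^2+\tfrac16\|z_-\|^2. \]
On the other hand, \eqref{eq:bid} gives $\|L\|^2=\frac16-\frac23D+2Q+\|\ell\|^2$. Thus
\[ \|\ell\|^2+2Q\leq\|z\|^2+\tfrac16\|z_-\|^2. \]
Finally,
\[ 2Q=\E\Bigl[\1_{\{\rho>1\}}\int_1^\rho\frac t\rho\,2(t-1)\dd t\Bigr]\leq\E(\rho-1)_+^2\leq\|z_+\|^2=\|z\|^2-\|z_-\|^2, \]
and the lemma follows by adding the last two estimates.
\end{proof}

It remains to control $z$ and $b$. We call $(A,B,U,V)$ an \emph{admissible coupling} if $(A,B)$ has the law of $(\rho\Theta,\rho(1-\Theta))$ and $(U,V)$ is uniformly distributed on the triangle $\{(u,v):u,v\geq0,\ u+v\leq1\}$. Its \emph{defect} is
\[ \eta:=\tfrac13-\E[AU+BV]. \]

\begin{proposition}\label{prop:coupling}
Every admissible coupling satisfies
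\begin{equation}\label{eq:transport}
\|z\|^2+\|b\|^2\leq2\,\E\bigl[(A-U)^2+(B-V)^2\bigr]=\tfrac43D+4\eta
\end{equation}
and
\begin{equation}\label{eq:P3}
P_3\geq\tfrac13-8\eta+\tfrac56\|z_-\|^2.
\end{equation}
\end{proposition}

\begin{proof}
The equality in \eqref{eq:transport} follows from $\E A^2=\E B^2=M/3$ and $\E U^2=\E V^2=1/6$. For the inequality, the parallelogram law gives
\[ 2(A-U)^2+2(B-V)^2\geq\bigl((A+B)-(U+V)\bigr)^2+\bigl(|A-B|-|U-V|\bigr)^2. \]
The variables $A+B$ and $U+V$ have the laws of $\varphi$ and $s$. Since $|2\Theta-1|$ is uniform on $(0,1)$, the variable $|A-B|$ has the law of $\beta$, while $|U-V|$ has density $2(1-u)$, which is the law of $1-s$. By the Hardy--Littlewood rearrangement inequality, the mean square difference of two variables with given laws is smallest when they are similarly ordered. So the two squares on the right have expectations at least $\|z\|^2$ and $\|b\|^2$.

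To prove \eqref{eq:P3}, expand $\langle\beta,L\rangle$ using \eqref{eq:bid}:
\[ \langle\beta,L\rangle=\tfrac16-\tfrac16D-\tfrac12\|b\|^2+Q+\langle b,\ell\rangle. \]
Lemma~\ref{lem:dual}, the bound $4\langle b,\ell\rangle\leq4\|b\|^2+\|\ell\|^2$ and Lemma~\ref{lem:ell} now give, in turn,
\begin{align*}
P_3 &\geq \tfrac13+\tfrac83D+2\|b\|^2-4Q-4\langle b,\ell\rangle \\
&\geq \tfrac13+\tfrac83D-2\|b\|^2-\bigl(\|\ell\|^2+4Q\bigr) \\
&\geq \tfrac13+2\bigl(\tfrac43D-\|z\|^2-\|b\|^2\bigr)+\tfrac56\|z_-\|^2.
\end{align*}
By \eqref{eq:transport}, the last bracket is at least $-4\eta$.
\end{proof}

\section{The sharp inequality and its extremisers}\label{sec:order}

We keep the notation of Section~\ref{sec:lower} and now assume that $n\geq1$. Write $G=\R\times G'$, where $G'=\R^{n-1}\times G_0$, and let $\pi\colon G\to\R$ be the first coordinate. We write $x\prec y$ if $\pi(x)<\pi(y)$ and put $G_+:=\{h:0\prec h\}$. The fibres of $\pi$ are null sets, so
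\[ F(x):=\int_{\{y\prec x\}}f(y)\dd y \]
is continuous and pushes $f\dd\mu$ forward to the Lebesgue measure on $[0,1]$.

Relabel $X',X''$ as $X,Y$ so that $X\prec Y$ almost surely, and put $H:=Y-X$. The pair $(X,H)$ has density $2\Delta_hf(x)$ on $G\times G_+$, and $\rho=r(H)$. Define
\begin{equation}\label{eq:coupling}
\begin{aligned}
A&:=\int_{\{y\prec X\}}\Delta_Hf(y)\dd y, &\qquad U&:=F(X),\\
B&:=\int_{\{X\prec y\}}\Delta_Hf(y)\dd y, & V&:=1-F(Y).
\end{aligned}
\end{equation}
Thus $U$ and $V$ weigh the points to the left and to the right of the pair $(X,Y)$, whereas $A$ and $B$ weigh its left and right translates.

\begin{lemma}\label{lem:order}
The coupling \eqref{eq:coupling} is admissible and has defect $\eta=0$.
\end{lemma}

\begin{proof}
The variables $U$ and $1-V$ are the minimum and the maximum of the independent uniform variables $F(X')$ and $F(X'')$, so $(U,V)$ is uniform on the triangle. Conditionally on $H=h$, the point $X$ has density $\Delta_hf/r(h)$, and $A/r(h)$ is the continuous distribution function of $\pi(X)$ evaluated at $\pi(X)$. Hence $A/\rho$ is uniform and independent of $H$. As $A+B=\rho$, the coupling is admissible.

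Substituting $y=X\mp k$ with $k\in G_+$ in \eqref{eq:coupling}, and integrating over $(x,h,k)\in G\times G_+^2$, we obtain
\begin{align*}
\E[AU]&=2\int\Delta_hf(x)\Delta_hf(x-k)F(x)=2\int\Delta_h\Delta_kf(x)\,F(x+k),\\
\E[BV]&=2\int\Delta_h\Delta_kf(x)\bigl(1-F(x+h)\bigr).
\end{align*}
After $h$ and $k$ are interchanged in the last integral, the terms containing $F$ cancel in the sum. Since $R$ is even in each variable,
\[ \E[AU+BV]=2\int_{G_+^2}R=\frac{P_2}{2}=\frac13. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $0<P_1,P_3<\infty$ and normalise as in \eqref{eq:norm}. Lemma~\ref{lem:order} and \eqref{eq:P3} give $P_3\geq1/3$, which is \eqref{eq:sharp}. If $f=c\1_\Sigma$ with $\Sigma=I\times(y+K)$, then \eqref{eq:interval} gives $P_d=c^{2^d}\mu(\Sigma)^{d+1}2^d/(d+1)!$, and so equality holds.

Conversely, suppose that $P_3=1/3$. Then $z_-=0$ by \eqref{eq:P3}, so $z=0$ and $D=0$ by \eqref{eq:zid}. Now \eqref{eq:transport} shows that $A=U$ and $B=V$ almost surely. Adding these, we find that
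\begin{equation}\label{eq:rigid}
r(x-y)=1-|F(x)-F(y)|
\end{equation}
for almost all pairs $(x,y)$ with respect to $(f\dd\mu)\otimes(f\dd\mu)$.

In particular $\rho\leq1$ almost surely, so $r\leq1$ almost everywhere. The function $r$ is lower semicontinuous, being an increasing limit of autocorrelations of bounded compactly supported functions. Hence $\int_G f^2=r(0)\leq1$, and so $r$ is continuous and vanishes at infinity. It follows that \eqref{eq:rigid} holds for all $x,y$ in the support $\Sigma$ of the measure $f\dd\mu$, and that $r(0)=1$. The set
\[ K:=\{r=1\}=\{h\in G:f(\cdot+h)=f\text{ a.e.}\} \]
is a compact subgroup of $G$, so it lies in $\{0\}\times G'$, and $\Sigma+K=\Sigma$. By \eqref{eq:rigid}, two points of $\Sigma$ have the same value of $F$ if and only if they lie in the same coset of $K$.

In particular, every nonempty fibre $\Sigma\cap\pi^{-1}(t)$ is a single coset of $K$. As $\mu(\Sigma)>0$, Fubini's theorem shows that $K$ has positive Haar measure in $G'$, so it is open in $G'$ by Steinhaus's theorem. Therefore $n=1$, $G'=G_0$ and $G_0/K$ is discrete.

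Choose $x_0\in\Sigma$ with $1/3<F(x_0)<2/3$. Then $\Sigma\subseteq x_0+\{r\geq1/3\}$, so $\Sigma$ is compact. The compact set $F(\Sigma)$ has full measure in $[0,1]$, so it equals $[0,1]$. Thus $F$ induces a continuous bijection, hence a homeomorphism, from $\Sigma/K$ onto $[0,1]$. Being a compact connected subset of $\R\times(G_0/K)$, the set $\Sigma/K$ is the product of a compact interval $I$ and a point. In other words, $\Sigma=I\times(y+K)$.

Finally, regard $F$ as a function of the first coordinate. For $u\geq0$ and $t,t+u\in I$, the difference $F(t+u)-F(t)=1-r(u,0)$ does not depend on $t$, so the continuous function $F$ is affine on $I$. Since $f$ is $K$-invariant, it is constant almost everywhere on $\Sigma$.
\end{proof}

\section{Higher dimensions and higher degrees}\label{sec:higher}

By monotone convergence, it suffices to prove the inequalities of this section for bounded compactly supported $f$ with $\int_Gf>0$. We need the following case of the sharp Young inequality.

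\begin{lemma}[from \cite{Beckner,BL}]\label{lem:Young}
Nonnegative measurable functions $g_1,g_2,g_3$ on $G=\R^n\times G_0$ satisfy
\[ \int_{G^2}g_1(h)g_2(k)g_3(h-k)\dd h\dd k\leq\Bigl(\frac34\Bigr)^{n/2}\prod_{i=1}^3\|g_i\|_{\LL^{3/2}(G)}. \]
\end{lemma}

The cited papers treat $G=\R^n$. For the general case, apply their inequality in the Euclidean variables and then Young's inequality with constant $1$ on $G_0$.

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Under the normalisation \eqref{eq:norm}, Lemma~\ref{lem:order} and \eqref{eq:transport} give $D\geq0$. This means that $P_2^2\leq\frac89P_1M$, with equality for intervals.

For the other bound, normalise only by $\int_Gf=1$. Following Shkredov \cite{Shkredov13}, consider the Hilbert--Schmidt operator $T$ on $\LL^2(f\dd\mu)$ with kernel
\[ r(x-y)=\int_Gf(x+t)f(y+t)\dd t. \]
It is positive semidefinite, and its quadratic form takes the value $P_2$ at the unit vector $1$. Hence
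\[ P_2^3\leq\operatorname{tr}T^3=\int_{G^2}\tau(h,k)\,r(h)r(k)r(h-k)\dd h\dd k, \]
where $\tau(h,k):=\int_Gf(x)f(x+h)f(x+k)\dd x$. Expanding the square gives $\int_{G^2}\tau^2=M$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:Young} with $g_i=r^2$ therefore yield
\[ P_2^6\leq M\cdot(3/4)^{n/2}M^2, \]
and it remains to take cube roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alld}(a) and (b)]
Theorem~\ref{thm:moments} (or the Cauchy--Schwarz inequality if $n=0$) and Lemma~\ref{lem:KR} give $P_2^4\leq(3/4)^{n/3}P_1^4P_3$. By \eqref{eq:kappa}, this says that $\kappa_2(G)\geq\frac n6\log\frac43$.

For the upper bound, test \eqref{eq:kappa} on the indicator function of $[0,1]^n\times K$, where $K$ is a compact open subgroup of $G_0$. By \eqref{eq:interval},
\[ e^{d\kappa_d(G)}\leq\biggl(\frac{(d+1)^{2d-1}}{2\,d!\,(d+2)^{d-1}}\biggr)^n\leq\biggl(\frac{(d+1)^d}{d!}\biggr)^n=\prod_{j=1}^d\Bigl(1+\frac1j\Bigr)^{jn}\leq e^{dn}. \]

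Now let $d\geq3$. To show that $\kappa_{d-1}(G)\leq\kappa_d(G)$, normalise $P_d(f)=1$ and let $(H_1,\ldots,H_d)$ have density $R_df$. Each $H_i$ has density $p(h):=P_{d-1}(\Delta_hf)$. Both densities are bounded and compactly supported, so their entropies are finite. Subadditivity of entropy and Jensen's inequality give
\begin{equation}\label{eq:entropy}
d\,\E\log p(H_1)\leq\E\log R_df(H_1,\ldots,H_d)\leq\log P_{d+1}(f).
\end{equation}
Whenever $p(h)>0$, inequality \eqref{eq:kappa} in degree $d-1$, applied to $\Delta_hf$, reads
\[ (d-1)\kappa_{d-1}(G)\leq2(d-1)\log\frac{P_{d-2}(\Delta_hf)}{p(h)}+(d-2)\log\frac{P_d(\Delta_hf)}{p(h)}+\log p(h). \]
Integrate this against $p(h)\dd h$. We apply Jensen's inequality and the identity $\int_GP_j(\Delta_hf)\dd h=P_{j+1}(f)$ to the first two terms, and \eqref{eq:entropy} to the third. The result is
\[ (d-1)\kappa_{d-1}(G)\leq2(d-1)\log P_{d-1}(f)+\Bigl(d-2+\frac1d\Bigr)\log P_{d+1}(f). \]
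Since $d-2+1/d=(d-1)^2/d$, multiplying by $d/(d-1)$ gives \eqref{eq:kappa} with $\kappa=\kappa_{d-1}(G)$. This completes the proof of (a).

If $n\geq1$, then Theorem~\ref{thm:sharp} and part (a) give $\kappa_d(G)\geq\kappa_2(G)\geq\frac12\log\frac{27}{16}$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alld}(c)]
Fix $x\in[0,1]$. A parallelepiped with base point $x$ and increments $h_1,\ldots,h_j$ lies in $[0,1]$ exactly when its negative increments have total length at most $x$ and its positive increments have total length at most $1-x$. The set of such increments has measure $\Pi_j(x)/j!$, where
\[ \Pi_j(x):=\sum_{i=0}^j\binom ji^2x^i(1-x)^{j-i}. \]
For bounded $g$ supported in $[0,1]$, the symmetry of the $2^j$ vertices and \eqref{eq:interval} then give
\[ \frac{\textup{d}}{\textup{d}\epsilon}\Big|_{\epsilon=0}\log P_j(\1_{[0,1]}+\epsilon g)=(j+1)\int_0^1g\,\Pi_j. \]
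If $\1_{[0,1]}$ were an extremiser of \eqref{eq:kappa}, the polynomial
\[ W:=2d^2\,\Pi_{d-1}+(d-1)(d+2)\,\Pi_{d+1}-(3d-2)(d+1)\,\Pi_d \]
would therefore vanish identically. However, $\Pi_j'(0)=j(j-1)$ gives $W'(0)=-2d(d-1)(d-2)$, which is nonzero for $d\geq3$. Other intervals reduce to $[0,1]$ by an affine change of variables.
\end{proof}

\section{Finite sets in torsion-free groups}\label{sec:sets}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
The group generated by $\Gamma$ is isomorphic to some $\Z^m$, which we order lexicographically. List the elements of $\Gamma$ as $\gamma_1\prec\cdots\prec\gamma_N$. Rescale $\1_\Gamma$ and the counting measure so that \eqref{eq:norm} holds. Then $r(h)=c|\Gamma_h|$, where $\Gamma_h:=\Gamma\cap(\Gamma-h)$, and $\E\rho=2/3$ gives $c=2/(3\delta N)$.

We imitate \eqref{eq:coupling}, breaking ties at random. Let $U$ and $1-V$ be the minimum and the maximum of two independent uniform variables on $(0,1)$, and put
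\[ X:=\gamma_{\lceil NU\rceil},\qquad Y:=\gamma_{\lceil N(1-V)\rceil},\qquad H:=Y-X. \]
Each pair $x\prec y$ in $\Gamma$ occurs with probability $2/N^2$, and each pair $x=y$ with probability $1/N^2$. So $r(H)$ has the law of $\rho$ and, given $H$, the point $X$ is uniform on $\Gamma_H$. Hence
\[ A:=c\bigl(|\{y\in\Gamma_H:y\prec X\}|+\Theta\bigr),\qquad B:=r(H)-A \]
complete $(U,V)$ to an admissible coupling.

The quantities $A/c$ and $B/c$ are at least the numbers of elements of $\Gamma_H$ that precede and follow $X$, respectively. Likewise, $NU$ and $NV$ are at least the numbers of elements of $\Gamma$ that precede $X$ and follow $Y$. We discard the event $H=0$ and repeat the computation from Lemma~\ref{lem:order}. There are $(\mathcal{P}_2(\Gamma)-2N^2+N)/4$ parallelograms $(x,h,k)$ with $h,k\succ0$, and for each of them $N-1$ elements of $\Gamma$ either precede or follow $x+k$. Therefore
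\begin{align*}
\E[AU+BV]&\geq\frac{2c}{N^2}\cdot\frac{N-1}{N}\cdot\frac{\delta N^3-2N^2+N}{4}\\
&\geq\frac13\Bigl(1-\frac1N\Bigr)\Bigl(1-\frac{2}{\delta N}\Bigr)\geq\frac13-\frac1{\delta N},
\end{align*}
where we used $\delta\leq1$. Thus $\eta\leq1/(\delta N)$. By \eqref{eq:P3} and the scale invariance of $P_1^4P_3/P_2^4$,
\[ \frac{\mathcal{P}_3(\Gamma)}{\delta^4N^4}=\frac{P_1^4P_3}{P_2^4}=\frac{81}{16}P_3\geq\frac{27}{16}\Bigl(1-\frac{24}{\delta N}\Bigr). \]
This proves the theorem when $\delta N\geq\sqrt N/2$. Otherwise, the tuples with $h_2=h_3=0$ already give $\mathcal{P}_3(\Gamma)\geq N^2\geq16\delta^4N^4$.
\end{proof}

\end{document}
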